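\documentclass[12pt,a4paper,reqno]{amsart}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}
\usepackage{hyperref}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Go}{G^{(0)}}
\newcommand{\dad}{\operatorname{dad}}
\newcommand{\asdim}{\operatorname{asdim}}
\newcommand{\so}{\mathsf{s}}
\newcommand{\ra}{\mathsf{r}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{introtheorem}{Theorem}
\renewcommand{\theintrotheorem}{\Alph{introtheorem}}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\numberwithin{equation}{section}

\title[Polynomial growth bound for dynamic asymptotic dimension]{A short proof of the polynomial growth bound for dynamic asymptotic dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

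\begin{document}

\begin{abstract}
Austad and B\"onicke proved that local polynomial growth of degree at most $s$ bounds the dynamic asymptotic dimension of a principal ample groupoid by $\lfloor s\rfloor$. We give a short proof by a single induction on scales, with no ball carving and no F\o lner sets. The same argument gives dimension at most $m-1$ whenever the growth is $o(n^m)$.
\end{abstract}

\maketitle

\section{Introduction}

Dynamic asymptotic dimension, due to Guentner, Willett and Yu \cite{GWY17}, asks into how many open pieces the unit space of an \'etale groupoid must be cut before a given compact set of arrows generates a relatively compact subgroupoid over each piece. For suitable principal groupoids it controls the nuclear dimension of the groupoid $C^*$-algebra \cite{GWY17} and the degrees in which homology can occur \cite{BDGW23}.

Austad and B\"onicke recently showed that it can be bounded by counting arrows. For a compact open symmetric subset $D$ of a groupoid $G$, let $\gamma_D(n)$ be the largest number of elements of $D^n$ that share a source. Their growth hypothesis says that $\gamma_D(n)=O(n^s)$ for every $D$. The purpose of this note is to give a simpler proof of their theorem.

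\begin{introtheorem}[\cite{AB26}]\label{thm:A}
If a principal ample groupoid $G$ has local polynomial growth of degree at most $s\geq 0$, then $\dad(G)\leq\lfloor s\rfloor$.
\end{introtheorem}

The prototype is Papasoglu's theorem on the asymptotic dimension of graphs \cite{Pap23}. His proof uses minimal separating sets, obtained by a limiting procedure that gives no control over their topology. Bernshteyn and Yu \cite{BY25} proved a Borel version by randomised ball carving and the Lov\'asz Local Lemma, and Greb\'ik, Marks, Rozho\v{n} and Shinko \cite[Section~3]{GMRS26} simplified this to a deterministic ball carving. The proof in \cite{AB26} is also a deterministic ball carving. It finds F\o lner balls relative to every possible remainder set, removes them in successive rounds, and charges the discarded boundaries to the removed pieces. This yields one member of the cover. A second recursion yields the others, and an asymptotic choice of the F\o lner constant shows that it terminates.

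Our proof has none of these steps. We give each point a weight recording how many colours it may still use, and run one induction whose hypothesis is that every ball of a certain radius has weight less than $1$. The inductive step takes one maximal separated set and chooses a sphere about each of its points by the pigeonhole principle. The corresponding balls may overlap freely, and all colours are handled together. Apart from basic properties of ample groupoids, the proof relies on no outside result.

Several ingredients are borrowed. Cutting around an overfull ball along a sphere found by pigeonhole is the basic move of \cite{Pap23}, and Le Donne and Rajala \cite{LDR15} use annuli about the points of a net to bound the Nagata dimension of doubling spaces. Weights that are exponential in the number of remaining options are familiar from the Erd\H{o}s--Selfridge argument \cite{ES73}, and our rule for keeping colours apart is the one in the Gallai--Roy theorem. The two topological lemmas are standard. What we contribute is the weighted statement, Proposition~\ref{prop:colouring}, and its proof by induction on the scale.

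As Austad and B\"onicke point out, Theorem~\ref{thm:A} falls slightly short of Papasoglu's result, which allows growth $o(n^m)$ in place of $O(n^s)$ with $s<m$. Our argument covers this case as well.

\begin{introtheorem}\label{thm:B}
Let $G$ be a principal ample groupoid and $m\geq1$ an integer. If $\liminf_{n\to\infty}\gamma_D(n)/n^m=0$ for every compact open symmetric $D\subseteq G$, then $\dad(G)\leq m-1$.
\end{introtheorem}

One could also approach growth $o(n^m)$ by combining Theorem~\ref{thm:A} with \cite{Pap23} and the comparison between dynamic and ordinary asymptotic dimension in \cite{Bon24}. Here it only requires a different choice of the starting scale. In Section~\ref{sec:examples} we use coarse groupoids to recover Papasoglu's theorem and to show that Theorem~\ref{thm:B} is sharp.

\section{Groupoids and dynamic asymptotic dimension}

Groupoids are locally compact and Hausdorff throughout. We write $\Go$ for the unit space, $\so$ and $\ra$ for the source and range maps, $G_x=\so^{-1}(x)$, and $G|_U=\so^{-1}(U)\cap\ra^{-1}(U)$. The subgroupoid generated by $E\subseteq G$ is denoted by $\langle E\rangle$. We call $G$ \emph{principal} if each arrow is determined by its source and range, and \emph{ample} if it is \'etale and the compact open bisections form a basis of its topology.

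In an ample groupoid, $\Go$ is open, and the compact open sets are closed under products, inverses, finite unions and differences. In particular, every compact open set is a finite disjoint union of compact open bisections.

\begin{definition}[\cite{AB26}]
For a compact open symmetric set $D\subseteq G$ and $n\geq1$, put
\[
\gamma_D(n)=\sup_{x\in\Go}|D^n\cap G_x|.
\]
The groupoid $G$ has \emph{local polynomial growth of degree at most $s$} if each such $D$ admits a constant $C_D$ with $\gamma_D(n)\leq C_D(1+n)^s$ for all $n$.
\end{definition}

\begin{definition}[\cite{GWY17}]
For an \'etale groupoid $G$ and an integer $m\geq 1$, the inequality $\dad(G)\leq m-1$ means the following. Whenever $E\subseteq G$ is open and relatively compact, $\so(E)\cup\ra(E)$ can be covered by open sets $U_1,\dots,U_m\subseteq\Go$ such that each $\langle E\cap G|_{U_j}\rangle$ is relatively compact.
\end{definition}

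\section{Main Results}

We begin with the idea. The task is to colour a graph continuously with $m$ colours so that monochromatic components are uniformly bounded. We work from large scales to small ones. A point $y$ that is not yet coloured may still use the colours $1,\dots,k(y)$, and we give it weight $\lambda^{-k(y)}$, where $\lambda$ is proportional to the current scale. We maintain the condition that each ball at this scale has weight less than $1$. At the start $k\equiv m$, and the condition follows from the growth hypothesis. At $\lambda=1$ it says that every point has been coloured.

To pass to the next scale, we surround the heavy balls by spheres and colour each enclosed point $y$ with $k(y)$. There are few such spheres near any point, because the total weight nearby is less than $1$. Points on the spheres must from now on use smaller colours than their neighbours just coloured, which costs a factor of about $\lambda$ in weight. This cost is recovered by choosing each sphere as the lightest of a large multiple of $\lambda$ concentric ones.

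We now set up the graph. Let $G$ be principal and ample, and fix a nonempty compact open symmetric set $D\subseteq G$ that contains $X:=\so(D)=\ra(D)$. Then $X$ is compact and open in $\Go$ and has a basis of clopen sets. Call two distinct points of $X$ \emph{adjacent} if an arrow in $D$ joins them, and let $d$ be the resulting path metric, with values in $\N_0\cup\{\infty\}$. With $D^0=X$, its balls and spheres are
\[
B(x,n)=\ra(D^n\cap G_x),\qquad S(x,n)=\{y\in X: d(x,y)=n\}.
\]
Thus $|B(x,n)|\leq\gamma_D(n)$. Put $\Delta=\gamma_D(1)<\infty$. For $F\subseteq X$ let $B(F,n)=\bigcup_{u\in F}B(u,n)$, and for finite $F$ and $f\colon X\to\mathbb R$ let $f(F)=\sum_{y\in F}f(y)$. Components of a subset of $X$ are those of the induced subgraph, and their diameters are measured with $d$. The \emph{monochromatic components} of a function are the components of its level sets.

The next two lemmas contain the topology we need. Compare \cite[Lemmas~3.2 and~3.4]{AB26}, and \cite{KST99} for the greedy construction in the second.

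\begin{lemma}\label{lem:local}
If $f\colon X\to\mathbb R$ is locally constant, then so are $x\mapsto f(B(x,n))$ and $x\mapsto f(S(x,n))$, for each $n\in\N_0$. If $F\subseteq X$ is clopen, then so are $B(F,n)$ and $\bigcup_{u\in F}S(u,n)$.
\end{lemma}

\begin{proof}
Partition $D^n$ into compact open bisections $T_1,\dots,T_p$, and let $\theta_i=\ra\circ(\so|_{T_i})^{-1}$, a continuous map on the clopen set $\so(T_i)$. By principality,
\[
f(B(x,n))=\sum_{i\,:\,x\in\so(T_i)}f(\theta_i(x)),
\]
which is locally constant in $x$. Subtracting gives the claim for spheres. For the last sentence, take $f=1_F$ and consider the sets where the two functions are positive.
\end{proof}

\begin{lemma}\label{lem:net}
Let $H\subseteq X$ be clopen and $n\geq1$. There is a clopen set $Z\subseteq H$ with $H\subseteq B(Z,n)$ whose distinct points are at distance greater than $n$.
\end{lemma}

\begin{proof}
By principality, the set of pairs $(x,y)$ with $0<d(x,y)\leq n$ is the image of $D^n\setminus\Go$ under $(\so,\ra)$. It is therefore closed in $X\times X$, and it misses the diagonal. Hence $X$ is covered by finitely many clopen sets $O_1,\dots,O_p$, none of which contains both points of such a pair. Put $Z_0=\emptyset$ and
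\[
Z_i=Z_{i-1}\cup\bigl((H\cap O_i)\setminus B(Z_{i-1},n)\bigr).
\]
These sets are clopen by Lemma~\ref{lem:local}, and $Z=Z_p$ is as required.
\end{proof}

The following proposition is the induction described above. Fix an integer $m\geq1$ and set
\[
K=2\cdot10^m,\qquad L=10\Delta K^2.
\]

\begin{proposition}\label{prop:colouring}
Let $\lambda\in\{1,10,100,\dots\}$, let $A\subseteq X$ be clopen, and let $k\colon A\to\{0,\dots,m\}$ be locally constant. Suppose that
\begin{equation}\label{eq:hyp}
\sum_{y\in A\cap B(x,L\lambda)}\lambda^{-k(y)}<1\qquad\text{for all }x\in X.
\end{equation}
Then there is a locally constant function $c\colon A\to\{1,\dots,m\}$ with $c\leq k$ whose monochromatic components have diameter at most $L\lambda$.
\end{proposition}

\begin{proof}
By \eqref{eq:hyp}, $\lambda^{-k(y)}<1$ for all $y\in A$. So $k\geq1$ on $A$, and if $\lambda=1$ then $A$ is empty and there is nothing to prove. Let $\lambda\geq10$ and assume the result for $\lambda/10$. Put $R=L\lambda/10=\Delta K^2\lambda$, and let $w$ equal $\lambda^{-k}$ on $A$ and $0$ on $X\setminus A$. The hypothesis says that $w(B(x,10R))<1$ for all $x$.

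\smallskip
\emph{Centres.} Call $x\in X$ \emph{heavy} if $w(B(x,R))\geq1/K$. The heavy points form a clopen set by Lemma~\ref{lem:local}. Let $Z$ be the subset given by Lemma~\ref{lem:net} with $n=2R$. The balls $B(u,R)$, $u\in Z$, are disjoint and have weight at least $1/K$, and those with $u\in B(x,5R)$ lie in $B(x,10R)$. Therefore
\begin{equation}\label{eq:few}
|Z\cap B(x,5R)|<K\qquad\text{for all }x\in X.
\end{equation}

\smallskip
\emph{Spheres.} Let $v(y)=w(B(y,1))$. Each point lies in at most $\Delta$ balls of radius $1$, so $v(B(u,4R))\leq\Delta\,w(B(u,4R+1))<\Delta$. For each $u\in Z$ there is thus a least $t(u)\in\{3R+1,\dots,4R\}$ with
\begin{equation}\label{eq:light}
v\bigl(S(u,t(u))\bigr)<\frac{\Delta}{R}=\frac1{K^2\lambda}.
\end{equation}
By Lemma~\ref{lem:local}, $t$ is locally constant and the sets
\[
P=\bigcup_{u\in Z}B(u,t(u)),\qquad \Sigma=\bigcup_{u\in Z}S(u,t(u))
\]
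are clopen. We will colour $V=A\cap(P\setminus\Sigma)$ now and leave $A'=A\setminus V$ to the induction. A path starting in $B(u,t(u))$ cannot leave that ball without meeting $\Sigma$. Hence the components of $V$ have diameter at most $8R$, and every point of $A'$ adjacent to a point of $V$ lies in $\Sigma$.

\smallskip
\emph{The next scale.} The set $A'$ is the disjoint union of $A\setminus P$ and $A\cap\Sigma$. Define $k'\colon A'\to\{0,\dots,m\}$ by
\[
k'(y)=\begin{cases}
k(y)&\text{if }y\in A\setminus P,\\
\min\{k(z): z\in A\cap B(y,1)\}-1&\text{if }y\in A\cap\Sigma.
\end{cases}
\]
Then $k'\leq k$, and $\lambda^{-k'(y)}\leq\lambda v(y)$ for $y\in A\cap\Sigma$. Since the sets $B(k^{-1}(j),1)$ are clopen, $k'$ is locally constant.

Fix $x\in X$. We have $w(B(x,R)\setminus P)<1/K$, because either $x$ is not heavy, or $B(x,R)\subseteq B(u,3R)\subseteq P$ for some $u\in Z$. A sphere $S(u,t(u))$ meeting $B(x,R)$ has $u\in B(x,5R)$, so \eqref{eq:few} and \eqref{eq:light} give $\lambda\,v(B(x,R)\cap\Sigma)<1/K$. As $k'\leq m$, it follows that
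\begin{align*}
\sum_{y\in A'\cap B(x,R)}(\lambda/10)^{-k'(y)}
&\leq10^m\Bigl(w\bigl(B(x,R)\setminus P\bigr)+\lambda\,v\bigl(B(x,R)\cap\Sigma\bigr)\Bigr)\\
&<10^m\cdot\frac2K=1.
\end{align*}
This is \eqref{eq:hyp} for $A'$, $k'$ and $\lambda/10$. Let $c'\leq k'$ be the colouring of $A'$ given by the inductive hypothesis.

\smallskip
\emph{The colouring.} Put $c=k$ on $V$ and $c=c'$ on $A'$. Then $c$ is locally constant and $1\leq c\leq k$. If $z\in V$ is adjacent to $y\in A'$, then $y\in\Sigma$, so
\[
c(y)\leq k'(y)<k(z)=c(z).
\]
Each monochromatic component therefore lies in $V$ or in $A'$. Its diameter is at most $8R$ in the first case and $R$ in the second, and both are less than $L\lambda$.
\end{proof}

Both theorems follow by choosing a starting scale.

\begin{proof}[Proof of Theorem~\ref{thm:A}]
Put $m=\lfloor s\rfloor+1$, and let $E\subseteq G$ be nonempty, open and relatively compact. Cover $\overline E$ by finitely many compact open bisections, and let $D$ be the union of these bisections, their inverses, their sources and their ranges. Then $D$ is a set of the kind fixed above, and $E\subseteq D$. Since $s<m$ and $L$ depends only on $D$ and $m$, every sufficiently large power $\lambda$ of $10$ satisfies
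\begin{equation}\label{eq:start}
\gamma_D(L\lambda)<\lambda^m.
\end{equation}
For such a $\lambda$, Proposition~\ref{prop:colouring} applies with $A=X$ and $k\equiv m$. The resulting open sets $U_j=c^{-1}(j)$, $1\leq j\leq m$, cover $X\supseteq\so(E)\cup\ra(E)$.

If $g\in\langle E\cap G|_{U_j}\rangle$, then $\so(g)$ and $\ra(g)$ lie in one component of $U_j$. Some arrow in $D^{L\lambda}$ thus has the same source and range as $g$, and by principality it equals $g$. So $\langle E\cap G|_{U_j}\rangle$ lies in the compact set $D^{L\lambda}$, and $\dad(G)\leq m-1=\lfloor s\rfloor$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
The preceding proof used the growth hypothesis only to obtain \eqref{eq:start} for one power of $10$. Choose $n\geq L$ with $\gamma_D(n)<(n/(10L))^m$, and let $\lambda$ be the largest power of $10$ with $L\lambda\leq n$. Then $\lambda>n/(10L)$, so $\gamma_D(L\lambda)\leq\gamma_D(n)<\lambda^m$.
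\end{proof}

\section{Examples}\label{sec:examples}

The applications to partial actions and point sets in \cite[Section~4]{AB26} use Theorem~\ref{thm:A} only through its statement, so we discuss just what Theorem~\ref{thm:B} adds.

\subsection{Coarse groupoids}
Let $(Y,\rho)$ be a metric space whose closed balls of radius $t$ have at most $N(t)$ points, where $N$ is finite and nondecreasing. Its coarse groupoid $G(Y)$ \cite{STY02} is principal and ample with unit space $\beta Y$, and $\dad(G(Y))=\asdim(Y)$ by \cite[Theorem~6.4]{GWY17}. A compact open symmetric set $D\subseteq G(Y)$ lies in the closure of $\{(y,y'):\rho(y,y')\leq a\}$ for some $a>0$. Hence $|D^n\cap G(Y)_y|\leq N(an)$ for $y\in Y$. The left side is locally constant on $\beta Y$, in which $Y$ is dense, so $\gamma_D(n)\leq N(an)$. Theorem~\ref{thm:B} now shows that
\[
\liminf_{t\to\infty}N(t)/t^m=0\quad\Longrightarrow\quad\asdim(Y)\leq m-1.
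\]
For graphs this gives the main theorem of \cite{Pap23} under its original hypothesis.

\subsection{Sharpness}
For $Y=\mathbb Z^m$ the same estimate gives $\gamma_D(n)=O(n^m)$ for every $D$, while $\dad(G(Y))=\asdim(\mathbb Z^m)=m$. So the lower limit in Theorem~\ref{thm:B} cannot merely be assumed finite, and the bound in Theorem~\ref{thm:A} is attained for every $s\geq 1$ by taking $m=\lfloor s\rfloor$.

\end{document}
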